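# Reaction times of ARMA monitoring schemes for general breaks at arbitrary locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the time at which a CUSUM or Page's CUSUM procedure, applied to the residuals or squared residuals of an autoregressive moving average, ARMA, fit, raises an alarm. Limit distributions are derived when all parameters may change simultaneously and the location of the break is unrestricted. The critical value is kept fixed, so that false alarms are part of the limit. For breaks occurring much later than the length of the training period, the limit for Page's CUSUM has an atom carrying half of the mass of the true detections. This atom is resolved on a finer scale, on which a further phase transition appears. Breaks whose drift is too small for prompt detection are covered as well. The results extend, and in two places correct, those of Aue, Dienes, Fremdt and Steinebach (2015).

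## 1. Introduction

A monitoring procedure observes a time series as it arrives and is meant to stop soon after the data have ceased to follow an in-control model. Its quality is therefore described by the distribution of its stopping time in the presence of a structural break. The subject goes back to the cumulative sum, CUSUM, schemes of Page [18] and has recently been surveyed by Aue and Kirch [4].

The framework adopted here is due to Chu *et al.* [11]. A model is fitted to a training sample of size $m$, monitoring continues indefinitely, and limits are taken as $m\to\infty$. The weighted CUSUM used below was introduced by Horváth *et al.* [15], and its Page-type version by Fremdt [14]. Partial sums of ARMA residuals were analyzed by Bai [5] and Yu [21], and used for monitoring by Dienes and Aue [12]. Limit distributions of stopping times after early breaks were found by Aue and Horváth [2] and Aue *et al.* [3] for the ordinary CUSUM, and by Fremdt [13] for Page's CUSUM.

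The starting point of this paper is the work of Aue, Dienes, Fremdt and Steinebach [1], who obtained such limit distributions for ARMA residuals under three restrictions. The break affects only the mean or only the scale. It occurs at a lag $k^*$ proportional to a power of $m$ with exponent less than one. The drift $\Delta_m$ that it induces satisfies $\sqrt m|\Delta_m|\to\infty$. General parameter changes were left open in [1] because of the number of terms arising in the residual expansion.

Several later contributions address other models. Kirch and Stoehr [17] treated the ordinary CUSUM for $U$-statistics, including breaks at lags of order $m$ and beyond; see also Stoehr [20]. For these late breaks, [17] gives normal limits after a data-dependent centering. It uses the unweighted boundary, a diverging critical value, and independence between the training statistics and the monitoring data. Horváth *et al.* [16] considered CUSUMs of GARCH scores over a horizon of length $o(m)$. Boniece *et al.* [9] derived delay distributions for ordinary and Page-type degenerate $U$-statistics of independent observations, with $k^*$ bounded or proportional to $m$. Bounds on the order of the delay for newer detectors are given in Bastian and Kutta [6] and Boniece *et al.* [10].

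In the present paper, all three restrictions of [1] are removed. The critical value stays fixed, every weight parameter $\gamma\in[0,1/2)$ is allowed, and training and monitoring data may be dependent. General breaks become tractable through a maximal inequality that is uniform in the parameters and replaces the residual expansion. The results on Page's CUSUM for $k^*/m\to\infty$, including a phase transition at $k^*\asymp m^{3/2}|\Delta_m|$, appear to be new even for a mean shift in independent observations.

Section 2 sets up the model. Section 3 states the limit theorems and compares them with [1]. Section 4 evaluates them for specific breaks, and Section 5 contains the proofs.

## 2. The model

Let $(z_t\colon t\in\mathbb Z)$ be independent and identically distributed with mean zero and variance one. The observations are $Y_t=\mu_t+X_t$, where
$$
\phi_t(B)X_t=\theta_t(B)\varepsilon_t,\qquad \varepsilon_t=\sigma_tz_t,\qquad t\in\mathbb Z .
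$$
Here $B$ is the backshift operator, $\phi_t(z)=1-\sum_{j=1}^p\phi_{t,j}z^j$ and $\theta_t(z)=1+\sum_{j=1}^q\theta_{t,j}z^j$. Polynomials are identified with their coefficient vectors. Write $\beta_t=(\mu_t,\phi_t,\theta_t)$ and $\xi_t=(\beta_t,\sigma_t)$. The alternative of interest is
$$
H_A\colon\quad \xi_t=\xi_0\ \text{ for } t<t^*,\qquad \xi_t=\xi_A\ \text{ for } t\ge t^*,\qquad t^*=m+k^* .
$$
Both $k^*\ge1$ and $\xi_A$ may depend on $m$, while $\xi_0$ is fixed. Before time $t^*$, the process is the causal stationary solution belonging to $\xi_0$.

Given an estimator $\hat\beta_m=(\hat\mu_m,\hat\phi_m,\hat\theta_m)$, the residuals are defined by
$$
\hat\theta_m(B)\hat\varepsilon_t=\hat\phi_m(B)(Y_t-\hat\mu_m)\quad(t\ge1),\qquad \hat\varepsilon_t=0\quad(t\le0).\tag{2.1}
$$
The procedures use the powers $\hat\varepsilon_t^r$, where $r\in\{1,2\}$ is fixed. They also need an estimator $\hat s_m$ of the standard deviation $s$ of $(\sigma_0z_0)^r$.

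**Assumption 2.1.** The following conditions hold.

(a) $E|z_0|^{2r}<\infty$ and $s>0$.

(b) $\xi_A\to\xi_\infty$, and none of $\phi_0$, $\theta_0$, $\phi_\infty$ has a zero in $|z|\le1$.

(c) $\hat\beta_m$ and $\hat s_m$ are functions of $Y_{1-p},\dots,Y_m$, with $\hat\beta_m-\beta_0=O_P(m^{-1/2})$ and $\hat s_m-s=o_P(1)$.

(d) $k^*/m\to\kappa\in[0,\infty]$.

Part (b) covers both fixed and vanishing breaks. The convergence required in (b) and (d) only selects a limit regime. It holds along subsequences for every sequence $k^*$, provided that $\xi_A$ stays in a compact set of causal parameters.

## 3. Monitoring schemes and their large-sample properties

### 3.1. CUSUM and Page's CUSUM procedures

For $k\ge0$, let
$$
D(k)=\sum_{t=m+1}^{m+k}\hat\varepsilon_t^r-\frac km\sum_{t=1}^m\hat\varepsilon_t^r,\qquad D^C(k)=|D(k)|,\qquad D^P(k)=\max_{0\le j\le k}|D(k)-D(j)| .
$$
The symbol $\bullet$ stands for either $C$ (ordinary CUSUM) or $P$ (Page's CUSUM). Fix $\gamma\in[0,1/2)$ and $c>0$, and put $g(u)=(1+u)^{1-\gamma}u^\gamma$ and $g_m(k)=\sqrt m\,g(k/m)$. The stopping times are
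$$
\tau^\bullet=\inf\{k\ge1\colon D^\bullet(k)\ge c\,\hat s_m\,g_m(k)\}.
$$
For $r=1,2$, these are the four stopping times of [1].

Let $\mathbb B$ consist of the continuous functions $f$ on $[0,\infty)$ for which $f/g$ tends to zero at $0$ and has a finite limit at $\infty$. With the norm $\|f\|=\sup_{u>0}|f(u)|/g(u)$, it is a separable Banach space. Define
$$
\ell^C_u(f)=\frac{f(u)}{g(u)},\qquad \ell^P_u(f)=\frac{f(u)-\min_{v\le u}f(v)}{g(u)},\qquad M^\bullet_u(f)=\sup_{0<v\le u}\max\{\ell_v^\bullet(f),\ell_v^\bullet(-f)\},
$$
and extend these functionals to $u=0$ and $u=\infty$ by continuity.

Let $W$ be a standard Brownian motion, $Z$ an independent standard normal variable, and
$$
U(u)=W(u)-uZ .
$$
Then $\ell^C_\infty(U)=-Z$ and $\ell^P_\infty(U)=(-Z)_+$, where $x_+=\max\{x,0\}$. The critical values of asymptotic level $\alpha\in(0,1)$ are determined by $P(M^\bullet_\infty(U)\ge c_\alpha^\bullet)=\alpha$. They agree with those in [1], because $U$ has the law of the process $(1+u)W(u/(1+u))$.

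It remains to describe the effect of the break. Suppose that a stationary ARMA process with parameter $\xi=(\tilde\mu,\tilde\phi,\tilde\theta,\tilde\sigma)$ is passed through the residual filter with parameter $\beta=(\mu,\phi,\theta)$. The output is
$$
e_t(\beta,\xi)=\nu+\sum_{j\ge0}h_jz_{t-j},\qquad \nu=(\tilde\mu-\mu)\frac{\phi(1)}{\theta(1)},\qquad \sum_{j\ge0}h_jz^j=\tilde\sigma\,\frac{\phi(z)\tilde\theta(z)}{\theta(z)\tilde\phi(z)} .
$$
Its $r$th moment $L(\beta,\xi)$ equals $\nu$ if $r=1$ and $\nu^2+\sum_jh_j^2$ if $r=2$. The drift and its counterpart for the fitted filter are
$$
\Delta_m=L(\beta_0,\xi_A)-L(\beta_0,\xi_0),\qquad \hat\Delta_m=L(\hat\beta_m,\xi_A)-L(\hat\beta_m,\xi_0).
$$
Now evaluate $\nu$ and $h_j$ at $(\beta_0,\xi_\infty)$, and set $\bar h=\sum_jh_j$ and $\chi_l=\sum_jh_jh_{j+l}$. The ratio $\rho\ge0$ of the long-run standard deviations after and before the break is given by
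$$
s^2\rho^2=\begin{cases}\bar h^2,& r=1,\\[2pt] \operatorname{Var}(2\nu\bar hz_0+\chi_0z_0^2)+4\sum_{l\ge1}\chi_l^2,& r=2.\end{cases}\tag{3.1}
$$
The training sample enters through
$$
Z_m=\frac1{s\sqrt m}\sum_{t=1}^m\big\{(\sigma_0z_t)^r-E[(\sigma_0z_0)^r]\big\}.
$$

If $\Delta_m<0$, all $r$th powers are multiplied by $-1$. This reverses the signs of $D$, $\Delta_m$, $\hat\Delta_m$ and $Z_m$ and leaves the stopping times unchanged. It is therefore assumed from now on that $\Delta_m\ge0$. The arrow $\Rightarrow$ denotes convergence in distribution, which for stopping times is understood in $[-\infty,\infty]$.

### 3.2. Limiting delay times for general breaks

The function $(k-k^*)/g_m(k)$ increases from $0$ to $\sqrt m$ on $[k^*,\infty)$. If $\sqrt m\Delta_m>cs$, there is thus a unique $a_m>k^*$ with
$$
\Delta_m(a_m-k^*)=c\,s\,g_m(a_m).\tag{3.2}
$$
Set
$$
n_m=a_m-k^*,\qquad b_m=\frac{s\sqrt{a_m}}{\Delta_m(1-\gamma n_m/a_m)} .
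$$
Let $N_1$ and $N_2$ be independent standard normal variables. The main result reads as follows.

**Theorem 3.1.** *Let $H_A$ and Assumption 2.1 hold, and let $\sqrt m\Delta_m\to\infty$.*

*(a) Suppose that $\kappa=0$, $k^*/a_m\to d\in[0,1]$ and $\hat s_m-s=o_P((a_m/m)^{1/2-\gamma})$. Then*
$$
\frac{\tau^C-a_m}{b_m}\Rightarrow\sqrt d\,N_1+\rho\sqrt{1-d}\,N_2,\qquad \frac{\tau^P-a_m}{b_m}\Rightarrow-\sqrt d\,|N_1|+\rho\sqrt{1-d}\,N_2 .
$$

*(b) Suppose that $\kappa\in(0,\infty]$. Then*
$$
\frac{\Delta_m(\tau^\bullet-k^*)}{s\,g_m(k^*)}\Rightarrow\begin{cases}c-\ell^\bullet_\kappa(U),&\text{if } M^\bullet_\kappa(U)<c,\\ -\infty,&\text{otherwise.}\end{cases}
$$
*This holds jointly for the two procedures, also if they use different values of $c$.*

The value $-\infty$ represents a false alarm. Since $\Delta_m$ is bounded, (3.2) shows that $a_m$ is at least of order $m^{(1/2-\gamma)/(1-\gamma)}$. The condition on $\hat s_m$ in (a) is therefore satisfied whenever $\hat s_m-s=o_P(m^{-1/4})$.

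Three comments relate the theorem to earlier work. First, take $r=1$ and a break in the mean only, so that $\rho=1$. Cases (i), (ii) and (iii) of Theorem 3.3 in [1] correspond to $d=0$, $d=d_1\in(0,1)$ and $d=1$. Part (a) returns the limit laws stated there, with one exception. The limit for Page's CUSUM is the law of $-\sup_{1-d\le u\le1}W(u)$, whereas [1] and the arXiv version of [13] take the supremum over $(d_1,1)$ in case (ii). That interval should read $(1-d_1,1)$. As printed, the law in case (ii) tends to that of case (iii), instead of case (i), as $d_1\to0$.

Second, Theorems 3.4 and 3.5 of [1], which concern squared residuals, are stated with $\rho=1$. This is correct if $\xi_\infty=\xi_0$ and immaterial if $d=1$. For fixed breaks with $d<1$, the factor $\rho$ is needed. That both variances enter the limit is known for the ordinary CUSUM from Kirch and Stoehr [17].

Third, the term $-\sqrt d\,|N_1|$ favors Page's CUSUM when both procedures use the same $c$. At the same level $\alpha$, however, the ranking is reversed for every break with $k^*=o(m)$.

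**Corollary 3.1.** *Let $H_A$ and Assumption 2.1 hold, let $\sqrt m\Delta_m\to\infty$, and let $\tau^\bullet$ use $c=c^\bullet_\alpha$. Then $c^P_\alpha>c^C_\alpha$, and the following statements hold.*

*(a) If $\kappa=0$ and $\hat s_m-s=o_P(m^{-1/4})$, then $P(k^*<\tau^C<\tau^P)\to1$ and*
$$
\frac{\tau^P-k^*}{\tau^C-k^*}\ge\frac{c_\alpha^P}{c^C_\alpha}+o_P(1).
$$

*(b) If $\kappa=\infty$, then, conditionally on $\min\{\tau^C,\tau^P\}\ge k^*$,*
$$
\frac{\tau^P-k^*}{\tau^C-k^*}\Rightarrow\frac{c^P_\alpha-(-Z)_+}{c^C_\alpha+Z},
$$
*where the limit is conditioned on $M^C_\infty(U)<c^C_\alpha$ and $M^P_\infty(U)<c^P_\alpha$. It is less than one exactly when $Z>c^P_\alpha-c^C_\alpha$.*

### 3.3. Limiting delay times of Page's CUSUM for very late breaks

For $\kappa=\infty$, the limit $c-(-Z)_+$ in Theorem 3.1(b) is constant on the event
$$
A=\{M^P_\infty(U)<c,\ Z>0\}.
$$
By symmetry, $P(A)=(1-\alpha)/2$ if $c=c_\alpha^P$. On this event, the estimation error gives $D$ a negative slope before the break, which Page's CUSUM removes by resetting. The next theorem identifies the remaining fluctuations. Put
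$$
b_m'=\frac{s(m+n_m)}{\sqrt m\,\Delta_m},\qquad G_m=\frac{\sqrt m}{s}\Big(\hat\Delta_m-\frac{\hat s_m}{s}\Delta_m\Big).
$$

**Theorem 3.2.** *Let $H_A$ and Assumption 2.1 hold with $\kappa=\infty$, and let $\sqrt m\Delta_m\to\infty$. Suppose that $n_m/(m+n_m)\to x\in[0,1]$ and $(G_m,Z_m)\Rightarrow(G,Z)$ in $\mathbb R^2$. Then*
$$
\frac{\tau^P-a_m}{b'_m}\Rightarrow\begin{cases}x(Z-G)+\rho\sqrt{x(1-x)}\,N_1-(1-x)\dfrac{\mathcal E}{2Z},&\text{on }A,\\[4pt] -\infty,&\text{otherwise,}\end{cases}
$$
*where $\mathcal E$ is standard exponential and $(G,Z)$, $W$, $N_1$, $\mathcal E$ are independent.*

Here $n_m\sim csk^*/(\sqrt m\Delta_m)$, so the limit changes its type at $k^*\asymp m^{3/2}\Delta_m$. Below this order, it equals $-\mathcal E/(2Z)$ on $A$, whatever the ARMA parameters are. Above this order, it equals $Z-G$ and is determined by the training sample.

If $\hat s_m$ is $\sqrt m$-consistent, then $G_m=O_P(1)$ by (5.1) below, and the assumed convergence holds along subsequences. If in addition $\xi_\infty=\xi_0$, then $G=0$.

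### 3.4. Limiting delay times for small drifts

The remaining case is $\sqrt m\Delta_m=O(1)$. It includes small breaks, and also fixed breaks whose effects on the drift cancel. By (5.1), $\Gamma_m=\sqrt m\hat\Delta_m/s$ is then bounded in probability. For $d\in[0,\infty]$, let
$$
W_d(u)=W(u\wedge d)+\rho\,[W(u)-W(u\wedge d)].
$$

**Theorem 3.3.** *Let $H_A$ and Assumption 2.1 hold. Suppose that $(\Gamma_m,Z_m)\Rightarrow(\Gamma,Z)$ in $\mathbb R^2$, and take $W$ independent of $(\Gamma,Z)$.*

*(a) If $\kappa<\infty$ and $\rho>0$, then*
$$
\frac{\tau^\bullet}{m}\Rightarrow\inf\{u>0\colon M^\bullet_u(\tilde U)\ge c\},\qquad \tilde U(u)=W_\kappa(u)-uZ+\Gamma\,(u-\kappa)_+ .
$$

*(b) If $\kappa=\infty$, let $Z'=Z$ if $\Gamma\ge0$ and $Z'=-Z$ otherwise, and put $R^C=0$ and $R^P=Z'_+$. Then*
$$
\frac{\tau^\bullet}{k^*}\Rightarrow\begin{cases}0,&\text{if }M^\bullet_\infty(U)\ge c,\\[2pt] \dfrac{|\Gamma|-R^\bullet}{|\Gamma|-Z'-c},&\text{if }M^\bullet_\infty(U)<c<|\Gamma|-Z',\\[6pt] \infty,&\text{otherwise.}\end{cases}
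$$

These limits have no atom at the location of the break, so a true detection takes a time of order at least $m+k^*$. In Theorem 3.1, by contrast, $(\tau^\bullet-k^*)_+=o_P(m+k^*)$. The condition $\sqrt m\Delta_m\to\infty$ is thus sharp.

## 4. Applications

### 4.1. Breaks in mean, scale and dynamics

Let $r=2$. A break in scale only gives $\Delta_m=|\sigma_A^2-\sigma_0^2|$ and $\rho=\sigma_\infty^2/\sigma_0^2$. A fixed break in the mean only gives $\Delta_m=\nu^2$ and
$$
s^2\rho^2=s^2+4\nu\sigma_0^3E[z_0^3]+4\nu^2\sigma_0^2 .
$$

If the scale does not change, then $h_0=\sigma_0$ and $\Delta_m=\nu^2+\sum_{j\ge1}h_j^2$, evaluated at $(\beta_0,\xi_A)$. Every fixed break of this kind that alters the mean or the transfer function is hence covered by Theorem 3.1.

For example, let the coefficient of an AR(1) process move from $\varphi_0$ to $\varphi_A=\varphi_0+\delta$. Then $\Delta_m=\sigma_0^2\delta^2/(1-\varphi_A^2)$, and the drift condition becomes $m^{1/4}|\delta|\to\infty$. For fixed $\delta$ and normal innovations, (3.1) yields
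$$
\rho^2=\Big(1+\frac{\delta^2}{1-\varphi_A^2}\Big)^2+\frac{2\delta^2(1-\varphi_0\varphi_A)^2}{(1-\varphi_A^2)^3}.
$$
If the innovation variance is simultaneously divided by $1+\delta^2/(1-\varphi_A^2)$, then $\Delta_m=0$ and the break falls into the regime of Theorem 3.3.

### 4.2. EEG data

The simulations accompanying the EEG analysis in [1] use $m=1000$ and Laplace innovations whose scale parameter moves from $5.6$ to $10.7$. This gives $s/\Delta_m\approx0.844$. The breaks occur at $k^*=500$ and $k^*=1500$, so the relevant result is Theorem 3.1(b).

By symmetry, $c-\ell_\kappa^C(U)$ has median $c$ given that there is no false alarm. For $\gamma=0$ and $c^C_{0.05}\approx2.24$, the predicted median delays $csg_m(k^*)/\Delta_m$ of the ordinary CUSUM are about $90$ and $149$. The simulated medians in Table 2 of [1] correspond to delays of $88$ and $143$.

## 5. Proofs

### 5.1. Preliminaries

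Write $K=k^*-1$, and let $C$ denote constants that do not depend on $m$. After passing to subsequences, the sign reversal of Section 3.1 applies to all $m$ or to none. The two cases are handled identically, and the second is written out. The function $g_m$ is increasing and concave, $k/g_m(k)$ is increasing, and
$$
\max\{\sqrt k,\ k/\sqrt m,\ m^{1/2-\gamma}k^\gamma\}\le g_m(k)\le\frac{m+k}{\sqrt m},\qquad \frac{g_m'(k)}{g_m(k)}=\frac\gamma k+\frac{1-\gamma}{m+k}.
$$

Choose $\lambda\in(0,1)$ and closed balls $\mathcal B$, $\mathcal X_0$, $\mathcal X_\infty$ around $\beta_0$, $\xi_0$, $\xi_\infty$ with the following property: no moving average polynomial from $\mathcal B$, and no autoregressive polynomial from $\mathcal X_0\cup\mathcal X_\infty$, vanishes in $|z|\le1/\lambda$. It may be assumed that $\xi_A\in\mathcal X_\infty$. After changing $\hat\beta_m$ on an event of vanishing probability, it may also be assumed that $\hat\beta_m\in\mathcal B$.

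By Cauchy's estimates, the $j$th Taylor coefficients of $1/\theta$, $\phi/\theta$ and $1/\tilde\phi$ are bounded by $C\lambda^j$ on these balls. The same holds for $h_j$ and its first partial derivatives. Hence $L$ is continuously differentiable, $\Delta_m=O(1)$, and
$$
\hat\Delta_m-\Delta_m=\mathbf v'(\hat\beta_m-\beta_0)+o_P(m^{-1/2})=O_P(m^{-1/2}),\tag{5.1}
$$
where $\mathbf v$ is the gradient of $\beta\mapsto L(\beta,\xi_\infty)-L(\beta,\xi_0)$ at $\beta_0$.

The residuals are centered at the random values $L(\hat\beta_m,\xi_t)$. Put
$$
S(n)=\sum_{t=1}^n\big[\hat\varepsilon_t^r-L(\hat\beta_m,\xi_t)\big],\qquad V(k)=S(m+k)-S(m),\qquad \hat Z_m=\frac{S(m)}{s\sqrt m}.
$$
This gives the exact identity
$$
D(k)=(k-K)_+\hat\Delta_m+V(k)-\frac{ks\hat Z_m}{\sqrt m}.\tag{5.2}
$$
Both $D$ and $V$ are interpolated linearly between integers.

For $t<t^*$, let $y_t=(\sigma_0z_t)^r-E[(\sigma_0z_0)^r]$. For $t\ge t^*$, let $y_t=\bar hz_t$ if $r=1$, and
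$$
y_t=2\nu\bar hz_t+\chi_0(z_t^2-1)+2z_t\sum_{l=1}^{t-t^*}\chi_lz_{t-l}
$$
if $r=2$, with the constants of (3.1). Part (b) of the first lemma uses the martingale decomposition of Phillips and Solo [19].

**Lemma 5.1.** *(a) For all $j\ge0$ and $n\ge1$,*
$$
E\max_{0\le i\le n}|S(j+i)-S(j)|\le C\sqrt n .
$$

*(b) For deterministic $j=j(m)\ge0$ and $n=n(m)\to\infty$,*
$$
\max_{0\le i\le n}\Big|S(j+i)-S(j)-\sum_{t=j+1}^{j+i}y_t\Big|=o_P(\sqrt n).
$$

*Proof.* The first step is to show that
$$
\sum_{t\ge1}E\big|\hat\varepsilon_t^r-e_t(\hat\beta_m,\xi_t)^r\big|\le C.\tag{5.3}
$$
Let $Y^A_t=\mu_A+X^A_t$ be the stationary solution for $\xi_A$ driven by $(z_t)$. The difference $X_t-X_t^A$ is bounded in $L^2$ for $t<t^*+q$, and it solves $\phi_A(B)(X_t-X_t^A)=0$ for $t\ge t^*+q$. Thus $\|Y_t-Y_t^A\|_2\le C\lambda^{(t-t^*)_+}$ for all $t$.

Let $\tilde e_t(\beta)=\theta(B)^{-1}\phi(B)(Y_t-\mu)$. It equals $e_t(\beta,\xi_0)$ for $t<t^*$. For $t\ge t^*$,
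$$
\Big\|\sup_{\beta\in\mathcal B}|\tilde e_t(\beta)-e_t(\beta,\xi_A)|\Big\|_2\le C\sum_{j\ge0}\lambda^j\|Y_{t-j}-Y^A_{t-j}\|_2\le C(1+t-t^*)\lambda^{t-t^*}.
$$
By (2.1), the sequence $\hat\varepsilon_t-\tilde e_t(\hat\beta_m)$ is annihilated by $\hat\theta_m(B)$ for $t\ge1$, and its $q$ initial values are bounded in $L^2$. Its $L^2$ norm is therefore at most $C\lambda^t$. Since $\sup_{\beta\in\mathcal B}|e_t(\beta,\xi_t)|$ is bounded in $L^2$, the Cauchy–Schwarz inequality gives (5.3).

For the second step, let $\iota$ run through the integers $i\ge0$ and, if $r=2$, also through the pairs $(i,i')$ of such integers. Write $|\iota|$ for the sum and $\underline\iota$ for the minimum of the entries of $\iota$. Define
$$
\zeta_t^{i}=z_{t-i},\qquad \zeta_t^{(i,i')}=z_{t-i}z_{t-i'}-1_{\{i=i'\}} .
$$
Each $(\zeta^\iota_t)$ is a martingale difference sequence for the filtration $\sigma(z_l\colon l\le t-\underline\iota)$, with variance at most $C$. Almost surely, for all parameters in the chosen balls,
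$$
e_t(\beta,\xi)^r-L(\beta,\xi)=\sum_\iota w_\iota(\beta,\xi)\zeta^\iota_t .\tag{5.4}
$$
Here $w_i=h_i$ if $r=1$, while $w_i=2\nu h_i$ and $w_{(i,i')}=h_ih_{i'}$ if $r=2$. The coefficients $w_\iota$ and their first partial derivatives are bounded by $C\lambda^{|\iota|}$.

The variable
$$
\Sigma_{j,n}=\sum_\iota\lambda^{|\iota|}\max_{0\le i\le n}\Big|\sum_{t=j+1}^{j+i}\zeta_t^\iota\Big|
$$
does not involve the parameters, and $E\Sigma_{j,n}\le C\sqrt n$ by Doob's inequality. Split the sums at $t^*$. The partial sums of (5.4), evaluated at $(\hat\beta_m,\xi_t)$, are then bounded by $C\Sigma_{j,n}$. Together with (5.3), this proves (a).

In the same way, replace $(\hat\beta_m,\xi_t)$ by $(\beta_0,\xi_0)$ for $t<t^*$ and by $(\beta_0,\xi_\infty)$ for $t\ge t^*$. The partial sums change by at most
$$
C\big(|\hat\beta_m-\beta_0|+|\xi_A-\xi_\infty|\big)\Sigma_{j,n}=o_P(\sqrt n).
$$
For $t<t^*$, the summands now equal $y_t$, because $e_t(\beta_0,\xi_0)=\sigma_0z_t$. For $t\ge t^*$, they equal $\tilde y_t-(J_t-J_{t-1})$, where
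$$
\tilde y_t=\sum_\iota w_\iota\zeta^\iota_{t+\underline\iota},\qquad J_t=\sum_\iota w_\iota\sum_{l=1}^{\underline\iota}\zeta^\iota_{t+l},\qquad w_\iota=w_\iota(\beta_0,\xi_\infty).
$$
The sequence $(J_t)$ is stationary, square integrable and does not depend on $m$. Its maximum modulus over $n+1$ consecutive indices is hence $o_P(\sqrt n)$. Finally, $\tilde y_t$ is given by the formula for $y_t$ with the sum over $l$ extended to infinity. Thus $\sum_{t\ge t^*}E|\tilde y_t-y_t|\le C$, and (b) follows. ∎

Part (b) gives $\hat Z_m=Z_m+o_P(1)$. Summing part (a) over dyadic blocks gives, for $l\ge1$ and $j\ge0$,
$$
E\max_{1\le i\le l}\frac{|S(j+i)-S(j)|}{i^\gamma}\le Cl^{1/2-\gamma},\qquad E\sup_{|i|\ge l,\ i\ge-j}\frac{|S(j+i)-S(j)|}{|i|}\le Cl^{-1/2}.\tag{5.5}
$$

**Lemma 5.2.** *(a) If $l=l(m)\to\infty$ and $k^*/l\to d\in[0,\infty]$, then $V(l\,\cdot)/(s\sqrt l)\Rightarrow W_d$, uniformly on compact intervals.*

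*(b) The process $U_m(u)=V(mu)/(s\sqrt m)-u\hat Z_m$ converges in distribution in $\mathbb B$ to $W_\kappa(u)-uZ$. If a statistic of $(z_t\colon t\le m)$ converges jointly with $Z_m$, then it also converges jointly with $U_m$, and $W$ is independent of the limiting pair.*

*Proof.* The sequences $(y_t\colon m<t<t^*)$, $(y_t\colon t\ge t^*)$ and $(z_t\colon t\le m)$ are independent. The first consists of independent, identically distributed variables with variance $s^2$. The second differs by a summable error from $(\tilde y_t)$, which is a stationary ergodic martingale difference sequence with variance $s^2\rho^2$. Partial sums of square integrable sequences of this kind satisfy Donsker's invariance principle ([7], Theorem 18.3). Lemma 5.1(b) now gives (a), together with asymptotic independence from $(z_t\colon t\le m)$.

For (b), let $f_m=V(m\,\cdot)/(s\sqrt m)$. By (5.5), $f_m\in\mathbb B$ almost surely. Let $\psi_\epsilon\colon[0,\infty)\to[0,1]$ be continuous, equal to one on $[2\epsilon,1/\epsilon]$ and equal to zero outside $[\epsilon,2/\epsilon]$. Part (a) gives $\psi_\epsilon f_m\Rightarrow\psi_\epsilon W_\kappa$ in $\mathbb B$. Since $g(u)\ge\max\{u^\gamma,u\}$, (5.5) gives
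$$
\limsup_{m\to\infty}E\|(1-\psi_\epsilon)f_m\|\le C(\epsilon^{1/2-\gamma}+\epsilon^{1/2}).
$$
Moreover, $\psi_\epsilon W_\kappa\to W_\kappa$ almost surely in $\mathbb B$ as $\epsilon\to0$, by the law of the iterated logarithm. Letting first $m\to\infty$ and then $\epsilon\to0$ proves the assertion ([7], Theorem 3.2). ∎

**Lemma 5.3.** *(a) The functionals $\ell^\bullet_u(f)$ and $M^\bullet_u(f)$ are jointly continuous on $[0,\infty]\times\mathbb B$. For $f=D(m\,\cdot)/(s\sqrt m)$ and integers $k\ge1$,*
$$
M^\bullet_{k/m}(f)=\max_{1\le j\le k}\frac{D^\bullet(j)}{s\,g_m(j)}.
$$

*(b) For $c>0$ and $u\in[0,\infty]$, $P(M^\bullet_u(U)=c)=0$. If $\rho>0$ and $u<\infty$, then also $P(M^\bullet_u(W_\kappa+f)=c)=0$ for every $f\in\mathbb B$.*

*(c) $c_\alpha^P>c^C_\alpha$.*

*Proof.* (a) The functionals are continuous in $u$. Since $g$ is increasing, they are Lipschitz in $f$ with constant $2$. This gives joint continuity. Between consecutive grid points, the interpolated detectors are convex and $g$ is concave. Their ratio is therefore maximal at a grid point.

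(b) Two facts about a centered Gaussian measure on a separable Banach space are used: it is log-concave, and its support is the closure of its Cameron–Martin space (see [8]). The Cameron–Martin space of $U$ contains the function $u\mapsto u$ and all smooth functions with compact support in $(0,\infty)$. These span a dense subspace of $\mathbb B$, so $U$ has full support.

As $M_u^\bullet$ is a continuous seminorm, the map $c\mapsto P(M^\bullet_u(U)\le c)$ is positive and log-concave on $(0,\infty)$. It is hence continuous there. The same argument applies to $W_\kappa+f$. Positivity holds in this case because $-f$ can be approximated on $[0,u]$, in the weighted norm, by smooth functions with compact support in $(0,\infty)$.

(c) One has $M_\infty^P\ge M^C_\infty$. The open set $\{M^C_\infty<c<M^P_\infty\}$ is non-empty, as it contains functions of norm $0.9c$ that pass quickly from $-0.9cg$ to $0.9cg$. Since $U$ has full support, $P(M^P_\infty(U)\ge c^C_\alpha)>\alpha$. ∎

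### 5.2. Proofs of the results in Section 3.2

The index $m$ is dropped from $a_m$, $b_m$, $b_m'$, $n_m$ and $\Delta_m$. Let
$$
F(k)=\Delta(k-k^*)-c\,s\,g_m(k),
$$
so that $F(a)=0$. By (3.2), $n\to\infty$ and $n/(m+a)\le cs/(\sqrt m\Delta)\to0$. In particular, $n=o(m+k^*)$.

*Proof of Theorem 3.1(a).* Here $a=o(m)$, and $\Delta n/\sqrt a\ge cs(m/a)^{1/2-\gamma}\to\infty$. Since $b$ is of exact order $\sqrt a/\Delta$, it follows that
$$
b\to\infty,\qquad b=o(n),\qquad \Delta\sqrt a\to\infty .
$$
Put $R(k)=D(k)-\Delta(k-k^*)_+$. By (5.1) and (5.2), $|R(k)-V(k)|\le C+k\,O_P(m^{-1/2})$ uniformly in $k$. Lemma 5.2(a) and (5.5) therefore yield
$$
\frac{R(a\,\cdot)}{s\sqrt a}\Rightarrow W_d\ \text{ on }[0,2],\qquad \max_{1\le k\le2a}\frac{|R(k)|}{g_m(k)}=o_P(1).\tag{5.6}
$$
Both detectors satisfy
$$
D^\bullet(k)\le\Delta(k-k^*)_++2\max_{j\le k}|R(j)|.\tag{5.7}
$$
The condition on $\hat s_m$ gives $|\hat s_m-s|\,g_m(2a)=o_P(\sqrt a)$. Let $k_1=k^*+n/2$, so that $k_1\ge a/2$, and fix $T>0$. Three ranges of $k$ are distinguished.

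For $k\le k_1$, monotonicity gives
$$
\frac{\Delta(k-k^*)_+}{g_m(k)}\le\frac{\Delta n}{2g_m(k_1)}\le\frac{cs\,g_m(a)}{2g_m(a/2)}\to2^{\gamma-1}cs<cs .
$$
By (5.6) and (5.7), the probability of an alarm in this range tends to zero.

For the other two ranges, note that
$$
F'(k)=\Delta\Big[1-\frac{g_m(k)}{g_m(a)}\Big(\frac{\gamma n}{k}+\frac{(1-\gamma)n}{m+k}\Big)\Big].
$$
On $[k_1,a]$, this is at least $\Delta(1-2\gamma-o(1))>0$. On $|k-a|\le Tb$, it equals $\Delta(1-\gamma n/a+o(1))$. Hence $F(a+yb)/(s\sqrt a)\to y$ uniformly in $|y|\le T$.

For $k_1\le k\le a-Tb$, (5.7) now gives
$$
\frac{D^\bullet(k)-c\hat s_mg_m(k)}{s\sqrt a}\le-T+\frac{2\max_{j\le a}|R(j)|}{s\sqrt a}+o_P(1).
$$
The probability of an alarm in this range vanishes as $m\to\infty$ and then $T\to\infty$.

Finally, let $|k-a|\le Tb$. Then $D(k)\ge\Delta n/2-O_P(\sqrt a)$, while every decrease $D(j)-D(k)$, $j\le k$, is at most $2\max_{j\le2a}|R(j)|=O_P(\sqrt a)$. With probability tending to one, therefore,
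$$
D^C(k)=D(k),\qquad D^P(k)=D(k)-\min_{j\le k}D(j)
$$
throughout this range. To locate the minimum, put $\epsilon_m=(\Delta\sqrt a)^{-1/2}$. For $K<j\le k^*+\epsilon_ma$, (5.6) gives $D(j)\ge R(j)\ge R(K)-o_P(\sqrt a)$. For $k^*+\epsilon_ma<j\le2a$, one has $D(j)\ge\Delta\epsilon_ma-O_P(\sqrt a)$, which is positive with probability tending to one. Thus
$$
\min_{j\le k}D(j)=\min_{j\le K}R(j)+o_P(\sqrt a).
$$
Also $R(k)=R(a)+o_P(\sqrt a)$, because $b=o(a)$. Uniformly in the third range, it follows that
$$
\frac{D^\bullet(k)-c\hat s_mg_m(k)}{s\sqrt a}=\frac{k-a}{b}+\Lambda^\bullet_m+o_P(1),
$$
where
$$
\Lambda_m^C=\frac{R(a)}{s\sqrt a},\qquad \Lambda_m^P=\frac{R(a)-\min_{j\le K}R(j)}{s\sqrt a}.
$$
Since $b\to\infty$ and $T$ is arbitrary, $(\tau^\bullet-a)/b=-\Lambda_m^\bullet+o_P(1)$. By (5.6), $\Lambda^C_m\Rightarrow W(d)+\rho[W(1)-W(d)]$ and
$$
\Lambda_m^P\Rightarrow\Big[W(d)-\min_{u\le d}W(u)\Big]+\rho\,[W(1)-W(d)].
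$$
The two brackets are independent, and the first has the law of $\sqrt d\,|N_1|$ by time reversal and the reflection principle. ∎

*Proof of Theorem 3.1(b).* Let $l_m=sg_m(k^*)/\Delta$. Then $l_m\to\infty$ and $l_m\le s(m+k^*)/(\sqrt m\Delta)=o(k^*)$. Consequently, $g_m(K+i)/g_m(k^*)\to1$ uniformly in $|i|\le Tl_m$, for each fixed $T$. By (5.1), (5.2) and Lemma 5.1(a),
$$
\max_{0\le i\le Tl_m}|D(K+i)-D(K)-i\Delta|=O_P\Big(\frac{l_m}{\sqrt m}+\sqrt{l_m}\Big)=o_P(g_m(k^*)).
$$
On $[0,K/m]$, $U_m$ coincides with $D(m\,\cdot)/(s\sqrt m)$. Uniformly in $0\le i\le Tl_m$, it follows that
$$
\frac{D^\bullet(K+i)}{s\,g_m(K+i)}=\max\Big\{\ell^\bullet_{K/m}(U_m)+\frac i{l_m},\ \ell^\bullet_{K/m}(-U_m)-\frac i{l_m}\Big\}+o_P(1).\tag{5.8}
$$
The second entry of the maximum is at most $M^\bullet_{K/m}(U_m)$.

Since $W_\kappa=W$ up to time $\kappa$, Lemmas 5.2(b) and 5.3(a) give, for $y\ge0$,
$$
\max_{1\le k\le K+yl_m}\frac{D^\bullet(k)}{\hat s_mg_m(k)}\Rightarrow\max\{M^\bullet_\kappa(U),\ \ell^\bullet_\kappa(U)+y\}.
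$$
For $y<0$, the same lemmas give the limit $M_\kappa^\bullet(U)$, which again equals the right-hand side. By Lemma 5.3(b), for all but countably many real $y$,
$$
P(\tau^\bullet>K+yl_m)\to P\big(M^\bullet_\kappa(U)<c,\ c-\ell^\bullet_\kappa(U)>y\big).
$$
This is the assertion. All limits are obtained from continuous functionals of the single process $U_m$, so the convergence is joint. ∎

*Proof of Corollary 3.1.* The inequality between the critical values is Lemma 5.3(c). If $\kappa=0$, apply Theorem 3.1(a) along subsequences on which $k^*/a$ converges. Since $b=o(n)$, it gives $\tau^\bullet-k^*=n(1+o_P(1))$, with $n$ computed from $c^\bullet_\alpha$. The root $a$ increases with $c$, and hence so does $n/c=sg_m(a)/\Delta$. This proves (a).

Part (b) follows from the joint convergence in Theorem 3.1(b). The conditioning event has positive probability because $U$ has full support, and both limiting delays are positive on it. ∎

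### 5.3. Proofs of the results in Section 3.3

*Proof of Theorem 3.2.* Here $n\sim cl_m\sim csk^*/(\sqrt m\Delta)$. Hence $b'\to\infty$ and
$$
\frac{b'}{n}=O\Big(\frac m{k^*}\Big)+\frac{s}{\sqrt m\Delta}\to0 .
$$
Fix $\epsilon\in(0,c)$. On $\{\tau^P\le K\}$, one has $\tau^P-a\le-n$. Next, $\ell^P_{K/m}(U_m)\ge\ell^C_{K/m}(U_m)=-\hat Z_m+o_P(1)$. On $\{\hat Z_m<-\epsilon\}$, (5.8) therefore gives $\tau^P-a\le-\epsilon l_m/3$, outside an event of vanishing probability. In both cases, $(\tau^P-a)/b'\to-\infty$.

The probability of $\{|\hat Z_m|\le\epsilon\}$ vanishes as $m\to\infty$ and then $\epsilon\to0$. It remains to study the event
$$
A_m=\{\tau^P>K,\ \hat Z_m>\epsilon\}=\{M^P_{K/m}(U_m)<c\hat s_m/s,\ \hat Z_m>\epsilon\}.
$$

Consider first the state of the detector just before the break. With $W_m'(u)=[V(K)-V(K-mu)]/(s\sqrt m)$, identity (5.2) gives
$$
Q_m:=\frac{D(K)-\min_{j\le K}D(j)}{s\sqrt m}=\max_{0\le u\le K/m}\big[W'_m(u)-u\hat Z_m\big].
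$$
By (5.5), the probability that $\hat Z_m>\epsilon$ and the bracket is non-negative for some $u\ge T$ is at most $C/(\epsilon\sqrt T)$. On $\{\hat Z_m>\epsilon\}$, the maximum may thus be restricted to $[0,T]$ with $T$ large.

Since $k^*/m\to\infty$, the index sets $(-\infty,m]$, $(m,m+Tm+1]$, $[t^*-Tm-2,t^*)$ and $[t^*,\infty)$ are eventually disjoint. Lemma 5.1(b) and the proof of Lemma 5.2 therefore show that
$$
\Big((G_m,\hat Z_m),\ \frac{V(m\,\cdot)}{s\sqrt m},\ W_m',\ \frac{V(K+n)-V(K)}{s\sqrt n}\Big)\Rightarrow\big((G,Z),\ W,\ W',\ -\rho N_1\big).\tag{5.9}
$$
The four limits are independent, and $W'$ is a standard Brownian motion. The second component converges in $\mathbb B$, and the third uniformly on compact intervals.

For $z>0$, the variable $\sup_{u\ge0}[W'(u)-uz]$ is exponential with mean $1/(2z)$. Jointly with (5.9), it follows that
$$
Q_m1_{\{\hat Z_m>\epsilon\}}\Rightarrow\frac{\mathcal E}{2Z}\,1_{\{Z>\epsilon\}},\tag{5.10}
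$$
where $\mathcal E$ can be taken standard exponential and independent of $(G,Z,W,N_1)$.

Consider next the increments after the break,
$$
\Pi(i)=D(K+i)-D(K)=i\Big(\hat\Delta_m-\frac{s\hat Z_m}{\sqrt m}\Big)+V(K+i)-V(K).
$$
The slope is $\Delta(1+o_P(1))$. Let $i_0=\sqrt m/\Delta$, so that $i_0=o(m)$ and $i_0^{-1/2}=o(\Delta)$. Lemma 5.1(a) gives $\min_{0\le i\le i_0}\Pi(i)\ge-O_P(\sqrt{i_0})$. By (5.5), $\Pi(i)>0$ for all $i>i_0$ with probability tending to one. Hence $\inf_{i\ge0}\Pi(i)=o_P(\sqrt m)$, and, uniformly in $i\ge0$,
$$
D(K+i)-\min_{j\le K+i}D(j)=s\sqrt m\,Q_m+\Pi(i)+o_P(\sqrt m).\tag{5.11}
$$

As in (5.8), the decreases of $D$ contribute at most $M^P_{K/m}(U_m)+o_P(1)$ to $D^P(K+i)/(sg_m(K+i))$ for $i\le2n$. Since $P(M^P_\infty(U)=c)=0$, the probability that they cause an alarm on $A_m$ in this range tends to zero. It is thus enough to compare (5.11) with the threshold $c\hat s_mg_m(K+i)$. For $1\le i\le2n$, the difference is
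$$
\frac{\hat s_m}{s}F(K+i)+s\sqrt m\,Q_m+\frac{is}{\sqrt m}(G_m-\hat Z_m)+V(K+i)-V(K)+o_P(\sqrt m).\tag{5.12}
$$

For $k\ge k^*$, one has $g_m'(k)\le g_m(k)/k=O(m^{-1/2})=o(\Delta)$. Therefore $F(k)=\Delta(k-a)(1+o(1))$ uniformly in $k\ge k^*$. On $A_m$, all other terms in (5.12) are uniformly $O_P(\Delta b')$, because
$$
\Delta b'=\frac{s(m+n)}{\sqrt m}\ge s\max\Big\{\sqrt m,\ \sqrt n,\ \frac n{\sqrt m}\Big\}.
$$
It follows that $\tau^P-a=O_P(b')=o_P(n)$ on $A_m$.

In the window $|K+i-a|\le Tb'$, one has $i/n\to1$. Lemma 5.1(a) also gives $V(K+i)-V(K+n)=o_P(\sqrt n)$ uniformly in this window. Dividing (5.12) by $\Delta b'$ now shows that, on $A_m$,
$$
\frac{\tau^P-a}{b'}=x(\hat Z_m-G_m)-\sqrt{x(1-x)}\,\frac{V(K+n)-V(K)}{s\sqrt n}-(1-x)Q_m+o_P(1).
$$
The theorem follows from (5.9), (5.10) and Lemma 5.3 upon letting $\epsilon\to0$. ∎

### 5.4. Proofs of the results in Section 3.4

*Proof of Theorem 3.3.* (a) By (5.2),
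$$
\frac{D(mu)}{s\sqrt m}=U_m(u)+\Gamma_m\,(u-K/m)_+ .
$$
The functions $(u-K/m)_+$ and $(u-\kappa)_+$ differ by at most $\min\{u,|K/m-\kappa|\}$. Their distance in $\mathbb B$ is hence at most $|K/m-\kappa|^{1-\gamma}$. By Lemma 5.2(b), the displayed process converges in distribution in $\mathbb B$ to $\tilde U$.

Conditioning on $(\Gamma,Z)$ and applying Lemma 5.3(b) shows that $P(M_u^\bullet(\tilde U)=c)=0$ for finite $u$. Lemma 5.3(a) now gives
$$
P(\tau^\bullet>um)\to P(M^\bullet_u(\tilde U)<c),\qquad 0<u<\infty .
$$
This proves (a). The right-hand side is continuous in $u\in[0,\infty)$, so the limit has no finite atom.

(b) For $0<u<1$, Lemmas 5.2 and 5.3 give $P(\tau^\bullet>uk^*)\to P(M^\bullet_\infty(U)<c)$.

Let $u\ge1$. By Lemma 5.1(a), $\max_{k\le uk^*}|V(k)|=O_P(\sqrt{k^*})=o_P(k^*/\sqrt m)$. Hence, uniformly in $0\le v\le u$,
$$
\frac{\sqrt m}{sk^*}D(vk^*)=\Gamma_m\,(v-1)_+-v\hat Z_m+o_P(1).
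$$
Also $\sqrt m\,g_m(vk^*)/k^*\to v$ uniformly on $[1,u]$.

The detectors are invariant under a change of sign. Their limits may therefore be computed from $f(v)=|\Gamma|(v-1)_+-vZ'$. Every decrease of $f$ up to time $v$ is at most $v|Z|$, and $|Z|\le M^\bullet_\infty(U)$. For $v\ge1$, the increase registered by the detector is $(f(v)+R^\bullet)_+$. The ratio $(f(v)+R^\bullet)/v$ is monotone on $[1,\infty)$ and at most $|Z|$ at $v=1$. Consequently,
$$
\max_{1\le k\le uk^*}\frac{D^\bullet(k)}{\hat s_mg_m(k)}\Rightarrow\max\Big\{M^\bullet_\infty(U),\ \frac{f(u)+R^\bullet}{u}\Big\}.
$$
On $\{M^\bullet_\infty(U)<c\}$, the affine function
$$
f(u)+R^\bullet-cu=(|\Gamma|-Z'-c)\,u-(|\Gamma|-R^\bullet),\qquad u\ge1,
$$
is negative at $u=1$. It has a zero in $(1,\infty)$ precisely when $|\Gamma|-Z'>c$, and this zero is the value stated in the theorem. Thus $P(\tau^\bullet>uk^*)$ converges to the asserted survival function for all but countably many $u$. ∎

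## References

[1] Aue, A., Dienes, C., Fremdt, S. and Steinebach, J. (2015). Reaction times of monitoring schemes for ARMA time series. *Bernoulli* **21** 1238–1259.

[2] Aue, A. and Horváth, L. (2004). Delay time in sequential detection of change. *Statist. Probab. Lett.* **67** 221–231.

[3] Aue, A., Horváth, L. and Reimherr, M. (2009). Delay times of sequential procedures for multiple time series regression models. *J. Econometrics* **149** 174–190.

[4] Aue, A. and Kirch, C. (2024). The state of cumulative sum sequential changepoint testing 70 years after Page. *Biometrika* **111** 367–391.

[5] Bai, J. (1993). On the partial sums of residuals in autoregressive and moving average models. *J. Time Series Anal.* **14** 247–260.

[6] Bastian, P. and Kutta, T. (2025). TWIN: Two window inspection for online change point detection. arXiv:2510.11348.

[7] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

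[8] Bogachev, V.I. (1998). *Gaussian Measures*. Providence, RI: Amer. Math. Soc.

[9] Boniece, B.C., Horváth, L. and Trapani, L. (2025). Sequential monitoring for distributional changepoints using degenerate $U$-statistics. arXiv:2510.22368.

[10] Boniece, B.C., Horváth, L. and Trapani, L. (2026). Online detection of distributional changes for time series in metric spaces. arXiv:2608.26422.

[11] Chu, C.-S.J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. *Econometrica* **64** 1045–1065.

[12] Dienes, C. and Aue, A. (2014). On-line monitoring of pollution concentrations with autoregressive moving average time series. *J. Time Series Anal.* **35** 239–261.

[13] Fremdt, S. (2014). Asymptotic distribution of the delay time in Page's sequential procedure. *J. Statist. Plann. Inference* **145** 74–92. arXiv:1308.1241.

[14] Fremdt, S. (2015). Page's sequential procedure for change-point detection in time series regression. *Statistics* **49** 128–155.

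[15] Horváth, L., Hušková, M., Kokoszka, P. and Steinebach, J. (2004). Monitoring changes in linear models. *J. Statist. Plann. Inference* **126** 225–251.

[16] Horváth, L., Trapani, L. and Wang, S. (2024). Sequential monitoring for explosive volatility regimes. arXiv:2404.17885.

[17] Kirch, C. and Stoehr, C. (2022). Asymptotic delay times of sequential tests based on $U$-statistics for early and late change points. *J. Statist. Plann. Inference* **221** 114–135. arXiv:2003.08847.

[18] Page, E.S. (1954). Continuous inspection schemes. *Biometrika* **41** 100–115.

[19] Phillips, P.C.B. and Solo, V. (1992). Asymptotics for linear processes. *Ann. Statist.* **20** 971–1001.

[20] Stoehr, C. (2019). Sequential change point procedures based on $U$-statistics and the detection of covariance changes in functional data. Dissertation, Otto-von-Guericke-Universität Magdeburg. doi:10.25673/13826.

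[21] Yu, H. (2007). High moment partial sum processes of residuals in ARMA models and their applications. *J. Time Series Anal.* **28** 72–91.
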